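\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\sS}{\mathscr S}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sT}{\mathscr T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
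\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bfm}{\mathbf m}
\newcommand{\Ska}{\sS_{k,a}(\R^N)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The Schwartz space for the $(k,a)$-generalized Fourier transform with arbitrary parameters and for the Wallach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space $\Ska$ of smooth vectors for the representation underlying the $(k,a)$-generalized Fourier transform $\sF_{k,a}$, in every dimension and for all $k\ge0$ and $a>0$ for which it is defined. Hikawa had done this for $N=1$, and for $k=0$ with $a$ rational. The space consists of the boundary values of those Schwartz functions on $\{(x,t):|x|^a<t\}$ which are Dunkl harmonic in $x$. Equivalently, it is described by an asymptotic expansion at the origin. We also determine the vectors of each finite order of smoothness, and deduce that $\sF_{k,a}$ sends all Schwartz functions to rapidly decreasing functions if and only if $2/a$ is an integer. Finally, we extend Hikawa's theorem on the minimal representation of the conformal group to all simple Euclidean Jordan algebras and all nonzero Wallach parameters.
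\end{abstract}

\tableofcontents

\section{Introduction}

Fourier analysis on $\R^N$ relies on a space of test functions that the transform preserves. For the \emph{$(k,a)$-generalized Fourier transform} $\sF_{k,a}$ of Ben~Sa\"id--Kobayashi--{\O}rsted~\cite{BKO}, the classical Schwartz space $\sS(\R^N)$ has this property only when $a=2$~\cite{GIT}. In this paper, we describe the space that replaces it, for every non-negative Dunkl multiplicity function $k$ and every deformation parameter $a>0$.

\subsection{Background from representation theory}

Let $\Delta_k$ be the Dunkl Laplacian, let $\langle k\rangle$ be the index of $k$, and put
\[
 d=2\langle k\rangle+N,\qquad \lambda_m=\frac{2m+d-2}{a}\quad(m\in\N).
\]
We assume throughout that
\begin{equation}\label{eq:standing}
 k\ge0,\qquad a>0,\qquad \lambda_0>-1.
\end{equation}
This is the full range treated in~\cite{BKO}. The last inequality is automatic for $N\ge2$.

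The operators $\frac ia|x|^a$ and $\frac ia|x|^{2-a}\Delta_k$ generate a copy of $\mathfrak{sl}(2,\R)$. It integrates to a unitary representation $\Omega_{k,a}$ of $\widetilde{SL}(2,\R)$ on a weighted space $\cL=L^2(\R^N,w_{k,a}(x)\,dx)$, and $\sF_{k,a}$ is the action of a Weyl group element up to a phase. Hikawa~\cite{Hik} defined the \emph{$(k,a)$-generalized Schwartz space} $\Ska$ to be the Fr\'echet space of smooth vectors for $\Omega_{k,a}$. It is $\sF_{k,a}$-stable by construction, and it equals $\sS(\R^N)$ for $(k,a)=(0,2)$.

\subsection{Results of the paper}

The following problem is posed in~\cite{Hik}.

\begin{problem}
Give an explicit description of the functions in $\Ska$.
\end{problem}

It is solved there in two cases: for $N=1$ \cite[Theorem~A]{Hik}, and for $k=0$ with $a$ rational \cite[Theorem~B]{Hik}. We solve it under \eqref{eq:standing} alone. Thus, for $N\ge2$, we remove both the condition $k=0$ and the rationality of $a$.

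The main idea is to treat $t=|x|^a$ as an extra variable and to solve a Dirichlet problem for each $t$. Let
\[
 \Gamma_a=\{(x,t)\in\R^N\times\R : |x|^a<t\}.
\]
Let $\sH_k(\Gamma_a)$ be the Fr\'echet space of all $G\in C^\infty(\Gamma_a)$ such that $\Delta_kG(\cdot,t)=0$ for each $t>0$ and the seminorms
\begin{equation}\label{eq:seminorms}
 \sup_{\Gamma_a}\,t^l\,|\partial_x^\beta\partial_t^nG(x,t)|\qquad(l,n\in\N,\ \beta\in\N^N)
\end{equation}
are finite. Such functions extend continuously to the boundary.

\begin{theoremAlph}[Theorem~\ref{thm:harmonic}]\label{thm:A}
The map $G\mapsto G(x,|x|^a)$ is an isomorphism of Fr\'echet spaces from $\sH_k(\Gamma_a)$ onto $\Ska$.
\end{theoremAlph}

This leads to a criterion that can be checked directly on a given function. Write $\cH_k^m$ for the space of homogeneous polynomials of degree $m$ annihilated by $\Delta_k$.

\begin{theoremAlph}[Theorem~\ref{thm:expansion}]\label{thm:B}
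A function $F$ belongs to $\Ska$ if and only if it is smooth on $\R^N\setminus\{0\}$, all its derivatives decrease rapidly at infinity, and it has a termwise differentiable asymptotic expansion
\[
 F(x)\sim\sum_{m,n\in\N}|x|^{an}P_{m,n}(x)\quad(x\to0),\qquad P_{m,n}\in\cH_k^m.
\]
Every family $(P_{m,n})$ occurs.
\end{theoremAlph}

Both theorems rest on the following description of the vectors of finite smoothness. We expand $F\in\cL$ as $F(x)=\sum_mu_m(|x|^a)(x)$, where $u_m$ takes values in $\cH_k^m$.

\begin{theoremAlph}[Theorem~\ref{thm:finite}]\label{thm:C}
For $n\in\N$ and $F\in\cL$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is a $C^n$-vector for $\Omega_{k,a}$.
\item[(b)] $|x|^{an}F$ and $|x|^{an}\sF_{k,a}F$ belong to $\cL$.
\item[(c)] $\sum_m\int_0^\infty\bigl(\|u_m(t)\|_S^2+\|u_m^{(2n)}(t)\|_S^2\bigr)t^{\lambda_m+2n}\,dt<\infty$, where $\|\cdot\|_S$ is the weighted $L^2$-norm on the unit sphere.
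\end{enumerate}
\end{theoremAlph}

We give three applications.
\begin{itemize}
\item $\sF_{k,a}(\sS(\R^N))$ consists of rapidly decreasing functions if and only if $2/a\in\N$ (Corollary~\ref{cor:decay}). Necessity is due to Gorbachev--Ivanov--Tikhonov~\cite{GIT}. Sufficiency was known for $N=1$~\cite{GIT} and for $k=0$~\cite{Hik}.
\item $\Ska$ is independent of $k$ if $N=1$ or $2/a\in\N$. In all other cases, it determines $k$ (Corollary~\ref{cor:rigidity}).
\item The bounds $\sup|x|^{al}\,|(|x|^{2-a}\Delta_k)^nF|<\infty$ characterize $\Ska$ if and only if $d\ge2$ (Theorem~\ref{thm:uniform}).
\end{itemize}

For $(k,a)=(0,1)$ and $N\ge2$, the representation $\Omega_{k,a}$ extends to the minimal representation of the conformal group, realized on the light cone~\cite{KM}. Its smooth vectors are found in \cite[Theorem~C]{Hik}. It is one of the \emph{Wallach representations} $\pi_\nu$, which are attached to a simple Euclidean Jordan algebra $V$ and act on $L^2(V,\mu_\nu)$ for a Riesz measure $\mu_\nu$. We treat this whole family.

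\begin{theoremAlph}[Theorem~\ref{thm:wallach}]\label{thm:D}
For every simple Euclidean Jordan algebra $V$ and every nonzero $\nu$ in its Wallach set, the smooth vectors for $\pi_\nu$ are exactly the restrictions of the functions in $\sS(V)$ to the support of $\mu_\nu$.
\end{theoremAlph}

Earlier work is discussed further in Section~\ref{ssec:previous} and Remark~\ref{rem:wallach}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the facts that we quote. We prove Theorem~\ref{thm:C} in Section~\ref{sec:finite}. Theorems~\ref{thm:A} and~\ref{thm:B} and their applications are proved in Section~\ref{sec:schwartz}, using two elementary estimates from Appendices~\ref{app:radial} and~\ref{app:poly}. Section~\ref{sec:wallach} contains the proof of Theorem~\ref{thm:D}, which is independent of the rest.

\subsection{Notation and terminology}

\begin{itemize}
\item The set $\N$ contains $0$, and functions are complex-valued unless stated otherwise.
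\item $\cP^m$ is the space of homogeneous polynomials of degree $m$ on $\R^N$, and $S$ is the unit sphere.
\item $E_x$ and $E_r=r\partial_r$ are the Euler operators on $\R^N$ and $\R_{>0}$.
\item $z^{\overline n}$ and $z^{\underline n}$ are the rising and falling factorials.
\item $\sS(\R_{\ge0})$ is the space of restrictions of Schwartz functions to $\R_{\ge0}$.
\item A function is \emph{rapidly decreasing} if it is $O(|x|^{-M})$ at infinity for all $M$. A smooth function is \emph{flat} at a point if its Taylor series there is zero.
\item An $L^2$-class is identified with its continuous representative when it has one.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The material of this section is known.

\subsection{Dunkl theory}

Fix a reduced root system in $\R^N$ with positive system $\mathscr R^+$ and reflections $r_\alpha$. Fix also a function $k\ge0$ on the roots that is invariant under these reflections. Put $\langle k\rangle=\sum_{\alpha\in\mathscr R^+}k_\alpha$ and
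\begin{gather*}
 w_k(x)=\prod_{\alpha\in\mathscr R^+}|\ip\alpha x|^{2k_\alpha},\qquad w_{k,a}(x)=|x|^{a-2}w_k(x),\\
 \Delta_kF(x)=\Delta F(x)+\sum_{\alpha\in\mathscr R^+}k_\alpha\left(\frac{2\ip{\nabla F(x)}\alpha}{\ip\alpha x}-|\alpha|^2\frac{F(x)-F(r_\alpha x)}{\ip\alpha x^2}\right).
\end{gather*}
The condition $\lambda_0>-1$ says that $w_{k,a}$ is locally integrable. We write $\|\cdot\|_S$ for the norm of $L^2(S,w_k\,d\omega)$.

\begin{fact}[{\cite{Dun}, \cite[Chapters 6 and 7]{DX}}]\label{fact:dunkl}
\leavevmode
\begin{enumerate}
\item[(1)] $\cP^m=\bigoplus_{0\le j\le m/2}|x|^{2j}\cH_k^{m-2j}$, and $L^2(S,w_k\,d\omega)$ is the orthogonal sum of the spaces $\cH_k^m|_S$.
\item[(2)] $\Delta_k$ acts continuously on $C^\infty(U)$ for every reflection-invariant open set $U$. In polar coordinates,
\[
 \Delta_k=r^{-2}\bigl(E_r(E_r+d-2)+\Delta_{k,S}\bigr),
\]
where $\Delta_{k,S}$ is symmetric on $C^\infty(S)\subset L^2(S,w_k\,d\omega)$ and equals $-m(m+d-2)$ on $\cH_k^m|_S$.
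\end{enumerate}
\end{fact}

\subsection{Radial components}

Let $\mathrm{pr}_m\colon L^2(S,w_k\,d\omega)\to\cH_k^m$ be the orthogonal projection. For $F$ in $\cL$ or in $C^\infty(\R^N\setminus\{0\})$, we call
\[
 u_m(t)=t^{-m/a}\,\mathrm{pr}_m\bigl(\omega\mapsto F(t^{1/a}\omega)\bigr)\in\cH_k^m\qquad(t>0)
\]
the \emph{radial components} of $F$, and we put $F_m(x)=u_m(|x|^a)(x)$. Let $\ip\cdot\cdot_\lambda$ and $\|\cdot\|_\lambda$ be the inner product and norm of $L^2(\R_{>0},t^\lambda dt)$, for scalar or $\cH_k^m$-valued functions. If $F,\Phi\in\cL$ have radial components $u_m,\phi_m$, polar coordinates give
\begin{equation}\label{eq:parseval}
 \ip F\Phi=\frac1a\sum_m\ip{u_m}{\phi_m}_{\lambda_m}.
\end{equation}
Set
\[
 X=\frac1a|x|^a,\qquad Y=-\frac1a|x|^{2-a}\Delta_k,\qquad B_\lambda=t\partial_t^2+(\lambda+1)\partial_t.
\]
By Fact~\ref{fact:dunkl}~(2), for $F\in C^\infty(\R^N\setminus\{0\})$,
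\begin{equation}\label{eq:radial}
 \text{$XF$ and $YF$ have radial components $a^{-1}tu_m$ and $-aB_{\lambda_m}u_m$.}
\end{equation}

\subsection{The unitary representation \texorpdfstring{$\Omega_{k,a}$}{Omega(k,a)}}

Let $W$ be the span of the functions $P(x)|x|^{an}e^{-|x|^a/a}$ with $P\in\cH_k^m$ and $m,n\in\N$. Put $K=X+Y$.

\begin{fact}[{\cite[Sections 3 and 5]{BKO}}]\label{fact:bko}
The space $W$ consists of smooth vectors for $\Omega_{k,a}$. It is stable under $\mathfrak{sl}(2,\R)$, whose standard basis acts by $[X,Y]$, $iX$ and $-iY$. There is an orthonormal basis $(\Phi_{m,j,l})$ of $\cL$ which spans $W$, indexed by $m,l\in\N$ and $1\le j\le\dim\cH_k^m$, with the following properties.
\begin{enumerate}
\item[(1)] Only the $m$-th radial component of $\Phi_{m,j,l}$ is nonzero.
\item[(2)] A basis of $\mathfrak{sl}(2,\C)$ acts by $K$, $A^+$ and $A^-$, where
\begin{align*}
 K\Phi_{m,j,l}&=(\lambda_m+2l+1)\Phi_{m,j,l},\\
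 A^+\Phi_{m,j,l}&=\sqrt{(l+1)(\lambda_m+l+1)}\,\Phi_{m,j,l+1},\\
 A^-\Phi_{m,j,l}&=\sqrt{l(\lambda_m+l)}\,\Phi_{m,j,l-1}.
\end{align*}
\item[(3)] The unitary operator $\sF_{k,a}$ is diagonal in this basis, and $\sF_{k,a}Y=X\sF_{k,a}$ on $W$.
\end{enumerate}
\end{fact}

\section{Vectors of finite smoothness for \texorpdfstring{$\Omega_{k,a}$}{Omega(k,a)}}\label{sec:finite}

\subsection{The Sobolev scale}

For $s\in\R$, let $\cL^s$ be the completion of $W$ in the norm $\|F\|_{(s)}=\|K^sF\|$, and let $\cL^{-\infty}=\bigcup_s\cL^s$. An element $F\in\cL^{-\infty}$ lies in $\cL^s$ exactly when $|\ip F\Phi|\le C\|\Phi\|_{(-s)}$ for all $\Phi\in W$.

The eigenvalues of $K$ are at least $\lambda_0+1>0$. Hence Fact~\ref{fact:bko}~(2) shows that an element of order at most $j$ in the enveloping algebra extends to a bounded map $\cL^s\to\cL^{s-j}$ for every $s$. We call this the \emph{weak action}. For $X$ and $Y$, it is given by
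\[
 \ip{XF}\Phi=\ip F{X\Phi},\qquad\ip{YF}\Phi=\ip F{Y\Phi}\qquad(\Phi\in W).
\]

Recall that a \emph{$C^n$-vector} is a vector in the domain of every product of $n$ infinitesimal generators. The generators are closed, so the elements of $\cL^n$ are $C^n$-vectors. The converse holds because $K$ is essentially self-adjoint on $W$ and $iK$ comes from $\mathfrak{sl}(2,\R)$. In particular,
\begin{equation}\label{eq:smooth}
 \Ska=\bigcap_s\cL^s
\end{equation}
as Fr\'echet spaces, and $W$ is dense in this space (compare \cite[Section~4.2]{Hik}). Since $\lambda_m+1$ is comparable to $1+m$, we also have
\begin{equation}\label{eq:decay-in-m}
 \|F_m\|_{(s)}\le C_b(1+m)^{-b}\|F\|_{(s+b)}\qquad(b\ge0).
\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $j\ge1$, $s\in\R$ and $F\in\cL^{-\infty}$. If $X^jF$ and $Y^jF$ lie in $\cL^{s-j}$ for the weak action, then $F\in\cL^s$.
\end{lemma}

\begin{proof}
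Each word in the expansion of $(X+Y)^{2j-1}$ contains one of the two letters at least $j$ times. Reordering a word changes it by terms of lower order. Hence
\[
 K^{2j-1}=Z_1X^j+Z_2Y^j+Z_3,
\]
where $Z_1$ and $Z_2$ have order at most $j-1$, and $Z_3$ has order at most $2j-2$. If $F\in\cL^\sigma$, then $K^{2j-1}F\in\cL^{s-2j+1}+\cL^{\sigma-2j+2}$, and so $F\in\cL^{\min\{s,\sigma+1\}}$. Finitely many repetitions give $F\in\cL^s$.
\end{proof}

\subsection{Determination of \texorpdfstring{$\cL^{j/2}$}{the Sobolev spaces}}

In this subsection, derivatives are taken in the sense of distributions on $\R_{>0}$.

\begin{lemma}\label{lem:parts}
Let $\lambda>-1$ and $j\in\N$. Suppose that $\|u\|_\lambda$ and $\|u^{(j)}\|_{\lambda+j}$ are finite. Then
\[
 \ip u{(-B_\lambda)^j\phi}_\lambda=\ip{u^{(j)}}{\phi^{(j)}}_{\lambda+j}\qquad(\phi\in\sS(\R_{\ge0})).
\]
\end{lemma}

\begin{proof}
We have $B_\lambda^j=t^{-\lambda}\partial_t^j\,t^{\lambda+j}\partial_t^j$, since both operators send $t^z$ to $z^{\underline j}(z+\lambda)^{\underline j}t^{z-j}$ for all $z$. Choose $\chi_\epsilon\in C_c^\infty(\R_{>0})$ equal to $1$ on $[\epsilon,1/\epsilon]$, with $|\chi_\epsilon^{(h)}(t)|\le C_ht^{-h}$ uniformly in $\epsilon$. By the definition of $u^{(j)}$,
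\[
 \ip{u^{(j)}}{\chi_\epsilon\phi^{(j)}}_{\lambda+j}=(-1)^j\bigl\langle u,\ t^{-\lambda}\partial_t^j(\chi_\epsilon t^{\lambda+j}\phi^{(j)})\bigr\rangle_\lambda.
\]
The last function tends pointwise to $B_\lambda^j\phi$ as $\epsilon\to0$. It is dominated by $C\sum_{h\le j}t^h|\phi^{(j+h)}|$, which lies in $L^2(t^\lambda dt)$. Dominated convergence gives the identity.
\end{proof}

Theorem~\ref{thm:C} is the case $j=2n$ of the following result.

\begin{theorem}\label{thm:finite}
Let $j\in\N$, and let $F\in\cL$ have radial components $u_m$. The following are equivalent.
\begin{enumerate}
\item[(a)] $F\in\cL^{j/2}$.
\item[(b)] $|x|^{aj/2}F$ and $|x|^{aj/2}\sF_{k,a}F$ belong to $\cL$.
\item[(c)] $\sum_m\bigl(\|u_m\|_{\lambda_m+j}^2+\|u_m^{(j)}\|_{\lambda_m+j}^2\bigr)<\infty$.
\end{enumerate}
Moreover, the sum in \textup{(c)} is at most $C_j\|F\|_{(j/2)}^2$.
\end{theorem}

\begin{proof}
We may assume $j\ge1$. Let $\Phi\in W$ have radial components $\phi_m$. By \eqref{eq:parseval}, \eqref{eq:radial} and Lemma~\ref{lem:parts},
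\begin{equation}\label{eq:forms}
\begin{aligned}
 a^{-j-1}\sum_m\|\phi_m\|^2_{\lambda_m+j}&=\ip{X^j\Phi}\Phi\le C\|\Phi\|^2_{(j/2)},\\
 a^{j-1}\sum_m\|\phi_m^{(j)}\|^2_{\lambda_m+j}&=\ip{Y^j\Phi}\Phi\le C\|\Phi\|^2_{(j/2)}.
\end{aligned}
\end{equation}
The inequalities hold because $X^j$ and $Y^j$ are bounded from $\cL^{j/2}$ to $\cL^{-j/2}$.

\emph{(a) implies (b) and (c).} Approximating $F$ in $\cL^{j/2}$ by elements of $W$, we obtain (c) and the stated bound from \eqref{eq:forms}. In particular, $|x|^{aj/2}F\in\cL$. Since $\sF_{k,a}$ is an isometry of $\cL^{j/2}$, (b) follows.

\emph{Each of (b) and (c) implies (a).} In both cases $|x|^{aj/2}F\in\cL$, so $|\ip F{X^j\Phi}|\le C_F\|\Phi\|_{(j/2)}$ by \eqref{eq:forms} and the Cauchy--Schwarz inequality. The same bound holds for $\ip F{Y^j\Phi}$. Under (b), this follows from
\[
 \ip F{Y^j\Phi}=\ip{\sF_{k,a}F}{X^j\sF_{k,a}\Phi}.
\]
Under (c), it follows from Lemma~\ref{lem:parts}, which gives
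\[
 \ip F{Y^j\Phi}=a^{j-1}\sum_m\ip{u_m^{(j)}}{\phi_m^{(j)}}_{\lambda_m+j}.
\]
Thus $X^jF,Y^jF\in\cL^{-j/2}$, and Lemma~\ref{lem:elliptic} applies with $s=j/2$.
\end{proof}

\section{The \texorpdfstring{$(k,a)$}{(k,a)}-generalized Schwartz space}\label{sec:schwartz}

\subsection{Description in terms of harmonic extension}

Let $\sS(\Gamma_a)$ be the Fr\'echet space of smooth functions on $\Gamma_a$ with finite seminorms \eqref{eq:seminorms}. It contains $\sH_k(\Gamma_a)$ as a closed subspace.

Two points $(x,t),(x',t')\in\Gamma_a$ with $t\le t'$ are joined inside $\Gamma_a$ by the two segments meeting at $(x,t')$. Hence every derivative of $G\in\sS(\Gamma_a)$ is Lipschitz and extends continuously to $\overline{\Gamma_a}$. We put
\[
 \gamma G(x)=G(x,|x|^a).
\]
The map $\gamma\colon\sS(\Gamma_a)\to\cL$ is continuous, since $w_{k,a}$ is homogeneous and locally integrable.

\begin{theorem}\label{thm:harmonic}
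The map $\gamma$ is an isomorphism of Fr\'echet spaces from $\sH_k(\Gamma_a)$ onto $\Ska$.
\end{theorem}

\begin{proof}
\textbf{Step 1: construction of a right inverse.}
For $F\in W$ with radial components $u_m$, define
\[
 \cE F(x,t)=\sum_mu_m(t)(x).
\]
This finite sum lies in $\sH_k(\Gamma_a)$, and $\gamma\cE F=F$.

Fix $l$, $n$ and $\beta$. The terms with $m<|\beta|$ are annihilated by $\partial_x^\beta$. For $m\ge|\beta|$, put $\sigma=l+(m-|\beta|)/a\ge0$. The number $2\sigma-\lambda_m$ does not depend on $m$. We apply Lemma~\ref{lem:poly} with $|x|\le t^{1/a}$, then Lemma~\ref{lem:radial}, and then \eqref{eq:decay-in-m}. On $\Gamma_a$, this gives
\begin{align*}
 t^l\bigl|\partial_x^\beta\partial_t^n\bigl(u_m(t)(x)\bigr)\bigr|
 &\le C(1+m)^{|\beta|+d/2}\,t^\sigma\|u_m^{(n)}(t)\|_S\\
 &\le C'(1+m)^{|\beta|+d/2}\|F_m\|_{(s)}\\
 &\le C''(1+m)^{-2}\|F\|_{(s')},
\end{align*}
where the constants and the orders $s,s'$ are independent of $m$ and $F$. Summing over $m$ and using \eqref{eq:smooth}, we see that $\cE$ extends to a continuous map $\Ska\to\sH_k(\Gamma_a)$. By continuity, $\gamma\cE$ is the identity.

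\textbf{Step 2: $\gamma$ maps $\sH_k(\Gamma_a)$ injectively into $\Ska$.}
Let $G\in\sH_k(\Gamma_a)$. For $t>0$ and real $r$ with $|r|<t^{1/a}$, set
\[
 g_m(r,t)=\mathrm{pr}_m\bigl(\omega\mapsto G(r\omega,t)\bigr).
\]
This function is smooth and has parity $(-1)^m$ in $r$. By Fact~\ref{fact:dunkl}~(2),
\[
 (E_r-m)(E_r+m+d-2)g_m=0\qquad(r>0).
\]
A basis of solutions consists of $r^m$ and $r^{2-d-m}$, the latter being replaced by $\log r$ if $(m,d)=(0,2)$. Since $d\ge1$, the second solution cannot occur in $g_m$. Indeed, it is unbounded at $0$ if $m\ge2$; it does not tend to $0$ if $m=1$; and its derivative does not tend to $0$ if $m=0$. Therefore $g_m(r,t)=r^mu_m(t)$ with $u_m$ smooth on $\R_{>0}$.

Differentiate this identity $j$ times in $t$ with $r$ fixed, and then let $r\to t^{1/a}$. We find that $\gamma(\partial_t^jG)$ has radial components $u_m^{(j)}$ for every $j\in\N$. Hence the sum in Theorem~\ref{thm:finite}~(c) for $F=\gamma G$ equals
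\[
 a\bigl\||x|^{aj/2}\gamma G\bigr\|^2+a\bigl\||x|^{aj/2}\gamma(\partial_t^jG)\bigr\|^2,
\]
which is finite. Thus $\gamma G\in\Ska$. If $\gamma G=0$, then all $u_m$ and all $g_m$ vanish, so $G=0$.

The two steps show that $\cE$ is a continuous bijection with inverse $\gamma$. The open mapping theorem completes the proof.
\end{proof}

\begin{example}\label{ex:rank-one}
For $N=1$, the space $\sH_k(\Gamma_a)$ consists of the functions $u(t)+xv(t)$ with $u,v\in\sS(\R_{\ge0})$. Theorem~\ref{thm:harmonic} then gives \cite[Theorem~A]{Hik}.
\end{example}

\subsection{Description in terms of asymptotic expansion}

\begin{definition}
Let $F\in C^\infty(\R^N\setminus\{0\})$ and $P_{m,n}\in\cH_k^m$. We write $F\sim\sum_{m,n}|x|^{an}P_{m,n}$ if, for all $M>0$ and $\beta\in\N^N$,
\[
 \partial^\beta\Bigl(F-\sum_{m+an<M}|x|^{an}P_{m,n}\Bigr)=O(|x|^{M-|\beta|})\qquad(x\to0).
\]
\end{definition}

In this situation, applying $\mathrm{pr}_m$ shows that $u_m$ extends smoothly to $t=0$ with Taylor series $\sum_nt^nP_{m,n}$. In particular, the coefficients $P_{m,n}$ are unique.

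\begin{theorem}\label{thm:expansion}
The following spaces coincide.
\begin{enumerate}
\item[(a)] $\Ska$.
\item[(b)] The space of functions $G(x,|x|^a)$, where $G\in\sS(\R^{N+1})$ has its Taylor series at the origin in $\prod_{m,n}t^n\cH_k^m$.
\item[(c)] The space of $F\in C^\infty(\R^N\setminus\{0\})$ whose derivatives of all orders are rapidly decreasing and which have an expansion $F\sim\sum_{m,n}|x|^{an}P_{m,n}$.
\end{enumerate}
The map $F\mapsto(P_{m,n})$ from this space to $\prod_{m,n}\cH_k^m$ is surjective. Its kernel consists of the functions in $\sS(\R^N)$ that are flat at $0$.
\end{theorem}

\begin{proof}
\emph{(a) $\subseteq$ (b).} Let $F\in\Ska$. The derivatives of $\cE F$ extend to the origin and define a formal Taylor series there. This series lies in $\prod_{m,n}t^n\cH_k^m$, because this holds for $F\in W$ and each coefficient depends continuously on $F$. By Borel's theorem, some $G_0\in C_c^\infty(\R^{N+1})$ has the same series.

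Let $H$ be any derivative of $G_1=\cE F-G_0$. Integration along the segments from $(0,0)$ to $(0,t)$ to $(x,t)$ gives
\[
 \sup_{\Gamma_a\cap\{t\le\epsilon\}}|H|\le(\epsilon+\epsilon^{1/a})\sup_{\Gamma_a\cap\{t\le\epsilon\}}|\nabla H|.
\]
By iteration, $H=O(t^M)$ as $t\to0$ for every $M$.

The chain rule holds for $F_1=\gamma G_1$ on $\R^N\setminus\{0\}$, as one sees by applying it to $G_1(x,|x|^a+\epsilon)$ and letting $\epsilon\to0$. The derivatives of $|x|^a$ are homogeneous, so $F_1$ is a Schwartz function that is flat at $0$. It follows that $F_1(x)e^{-(t-|x|^a)^2}$ is a Schwartz function on $\R^{N+1}$ that is flat along $x=0$. The function
\[
 G(x,t)=G_0(x,t)+F_1(x)e^{-(t-|x|^a)^2}
\]
therefore has the required Taylor series, and $G(x,|x|^a)=F(x)$.

\emph{(b) $\subseteq$ (c).} The decay at infinity is clear. If a smooth function $R$ vanishes to order $J$ at the origin of $\R^{N+1}$, the chain rule gives
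\[
 \partial^\beta\bigl(R(x,|x|^a)\bigr)=O\bigl(|x|^{J\min\{1,a\}-|\beta|}\bigr).
\]
Applying this to the Taylor remainders of $G$ gives the expansion.

\emph{(c) $\subseteq$ (a).} The space (c) is contained in $\cL$ and is stable under $X$. We check that it is stable under $Y$. For $P\in\cH_k^m$, \eqref{eq:radial} gives
\[
 Y(|x|^{an}P)=-an(n+\lambda_m)|x|^{a(n-1)}P,
\]
which is zero for $n=0$. Next, suppose that $\partial^\beta R=O(|x|^{M-|\beta|})$ for all $\beta$, either at $0$ or at infinity. Then $YR$ satisfies the same bounds with $M-a$ in place of $M$. This follows by rescaling to a fixed annulus, since $\Delta_k$ is homogeneous and continuous on $C^\infty$. Stability under $Y$ follows.

The radial components of a function $F$ in (c) are Schwartz functions on $\R_{\ge0}$. Lemma~\ref{lem:parts} with $j=1$ thus gives $\ip{YF}\Phi=\ip F{Y\Phi}$ for $\Phi\in W$. So the pointwise and weak actions of $K$ agree on (c). Hence $K^nF\in\cL$ for all $n$, and $F\in\Ska$ by \eqref{eq:smooth}.

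Finally, surjectivity follows from (b) and Borel's theorem, and the kernel is read off from (c).
\end{proof}

For rational $a$, the expansion splits into finitely many parts. The case $k=0$ of the next statement is \cite[Theorem~B]{Hik}.

\begin{corollary}\label{cor:rational}
Let $a=2p/q$ with positive integers $p$ and $q$. Let $S_{k,2p}$ be the space of $F\in\sS(\R^N)$ whose Taylor series at $0$ lies in $\prod_{m,n}|x|^{2np}\cH_k^m$. Then
\[
 \Ska=\sum_{j=0}^{q-1}|x|^{ja}S_{k,2p}.
\]
In particular, $\sS_{k,2/q}(\R^N)=\sum_{j=0}^{q-1}|x|^{2j/q}\sS(\R^N)$.
\end{corollary}

\begin{proof}
The right-hand side lies in the space (c) of Theorem~\ref{thm:expansion}. Conversely, let $F\sim\sum|x|^{an}P_{m,n}$ belong to $\Ska$. For $0\le j<q$, choose $f_j\in C_c^\infty(\R^N)$ with Taylor series $\sum_{m,n}|x|^{2np}P_{m,nq+j}$. Then $F-\sum_j|x|^{ja}f_j$ is a flat Schwartz function, so it lies in $S_{k,2p}$. The last assertion follows from Fact~\ref{fact:dunkl}~(1).
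\end{proof}

\begin{corollary}\label{cor:decay}
Let $F\in\sS(\R^N)$ have Taylor series $\sum_{m,j}|x|^{2j}Q_{m,j}$ at $0$, where $Q_{m,j}\in\cH_k^m$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sF_{k,a}F$ is rapidly decreasing.
\item[(b)] $F\in\Ska$.
\item[(c)] $Q_{m,j}=0$ whenever $2j/a\notin\N$.
\end{enumerate}
In particular, \textup{(a)} holds for all $F\in\sS(\R^N)$ if and only if $2/a\in\N$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:finite} shows that (a) implies (b). The converse holds because $\Ska$ is $\sF_{k,a}$-stable and consists of rapidly decreasing functions. The radial components of $F$ satisfy $u_m(t)\sim\sum_jt^{2j/a}Q_{m,j}$. Hence (b) and (c) are equivalent by Theorem~\ref{thm:expansion}.
\end{proof}

\begin{corollary}\label{cor:rigidity}
Let $k$ and $k'$ be multiplicity functions on the same root system, both satisfying \eqref{eq:standing}. Then $\Ska=\sS_{k',a}(\R^N)$ if and only if $N=1$, or $2/a\in\N$, or $k=k'$.
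\end{corollary}

\begin{proof}
Sufficiency follows from Example~\ref{ex:rank-one} and Corollary~\ref{cor:rational}. Suppose that the spaces are equal, that $N\ge2$, and that $2/a\notin\N$. Let $\mu$ and $\mu'$ be the probability measures on $S$ proportional to $w_k\,d\omega$ and $w_{k'}\,d\omega$.

Let $m\ge2$ and $P\in\cH_k^m$. A function in $C_c^\infty(\R^N)$ that equals $P$ near $0$ belongs to $\Ska$. By Corollary~\ref{cor:decay} for $k'$, the polynomial $P$ has no component in $|x|^2\cH_{k'}^{m-2}$. Thus $\mu'$ annihilates the products $\cH_k^m\cdot\cH_{k'}^{m-2}$. So does $\mu$, since $\cH_k^m$ is $\mu$-orthogonal to $\cP^{m-2}$. By Fact~\ref{fact:dunkl}~(1),
\[
 \cP^{2m-2}=\operatorname{span}(\cP^m\cdot\cP^{m-2})=\operatorname{span}(\cH_k^m\cdot\cH_{k'}^{m-2})+|x|^2\cP^{2m-4}.
\]
By induction on $m$, the two measures agree on all even polynomials. Both annihilate odd polynomials, so $\mu=\mu'$. Comparing the orders of vanishing of their densities at points of $S$ lying on exactly one reflecting hyperplane gives $k=k'$.
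\end{proof}

\subsection{Description in terms of uniform estimates}

Let $\sT_{k,a}$ be the space of $F\in C^\infty(\R^N\setminus\{0\})$ such that $X^lY^nF$, computed pointwise, is bounded for all $l,n\in\N$.

\begin{theorem}\label{thm:uniform}
We have $\Ska\subseteq\sT_{k,a}$. If $d\ge2$, and in particular if $N\ge2$, equality holds. If $d<2$, the inclusion is strict and $\sT_{k,a}$ is not $\sF_{k,a}$-stable.
\end{theorem}

\begin{proof}
The inclusion holds because the space (c) of Theorem~\ref{thm:expansion} consists of bounded functions and is stable under $X$ and $Y$.

Let $d\ge2$ and $F\in\sT_{k,a}$. Fix $m$, let $u$ be a coordinate of the radial component $u_m$, and put $\lambda=\lambda_m$ and $\rho=m/a$. Either $\lambda>\rho$ or $\lambda=\rho=0$. Both $u$ and $B_\lambda u$ are $O(t^{-\rho})$ and rapidly decreasing. Hence $(t^{\lambda+1}u')'=t^\lambda B_\lambda u$ is integrable, so $t^{\lambda+1}u'$ is bounded and has a limit at $0$.

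If this limit were nonzero, $|u|$ would grow like $t^{-\lambda}$ for $\lambda>0$, and like $|\log t|$ for $\lambda=0$. Both contradict $u=O(t^{-\rho})$. Therefore, for $\phi\in\sS(\R_{\ge0})$, the boundary term $t^{\lambda+1}(u'\overline\phi-u\overline{\phi'})$ vanishes at $0$ and at infinity. Integration by parts gives $\ip{YF}\Phi=\ip F{Y\Phi}$ for $\Phi\in W$. Since $\sT_{k,a}$ is $Y$-stable, we obtain $X^nF,Y^nF\in\cL$ for the weak action. Lemma~\ref{lem:elliptic} gives $F\in\cL^n$ for all $n$.

Now let $d<2$, so that $0<-\lambda_0<1$. Consider the bounded functions
\begin{equation}\label{eq:counter}
 |x|^{2-d}v(|x|^a),\qquad v\in\sS(\R_{\ge0}).
\end{equation}
Since $B_\lambda(t^{-\lambda}v)=t^{-\lambda}B_{-\lambda}v$, they form a space stable under $X$, $Y$ and $E_x$. Hence they lie in $\sT_{k,a}$. If $v(0)\ne0$, the radial component $t^{-\lambda_0}v(t)$ is not smooth at $0$, so the function is not in $\Ska$. By Theorem~\ref{thm:finite}, its transform is not rapidly decreasing.
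\end{proof}

\subsection{Connection with previous work}\label{ssec:previous}

\begin{remark}
The definition of $\Ska$, and the strategy of estimating radial and spherical factors separately, come from~\cite{Hik}. The proof there uses bounds for Laguerre functions and a version of Borel's theorem for families, which splits the radial factors into $q$ parts when $a=2p/q$. Working on $\Gamma_a$ makes this splitting unnecessary.

For $N=1$, the space was introduced by Ivanov~\cite{Iva} through its explicit description. See also Baruch~\cite{Bar} for the Hankel transform, and Aoyama~\cite{Aoy} for the smooth vectors of a different deformation. Expansions like those in Theorem~\ref{thm:expansion} are familiar from analysis on metric cones~\cite{Che}.
\end{remark}

\begin{remark}
Condition (b) of Theorem~\ref{thm:finite} is modeled on the characterization of $\sS(\R^N)$ by the separate decay of a function and of its Fourier transform~\cite{CCK}. Lemma~\ref{lem:elliptic} is an elliptic regularity argument in the spirit of Nelson~\cite{Nel} and Goodman~\cite{Goo}.
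\end{remark}

\begin{remark}
For $N=1$ and $2/a\in\N$, Faustino--Negzaoui~\cite{FN} consider the space of all $F$ such that $x^lF^{(l)}\in\sT_{k,a}$ for every $l$, and state that it is $\sF_{k,a}$-stable. A counterexample for $(k,a)=(0,2)$ is given in \cite[Section~4.6]{Hik}. Their space lies between $\sS_{k,a}(\R)$ and $\sT_{k,a}$, and it contains the functions \eqref{eq:counter} when $d<2$. By Theorem~\ref{thm:uniform} and its proof, it is therefore $\sF_{k,a}$-stable exactly when $\langle k\rangle\ge1/2$. In that case, it equals $\sS_{k,a}(\R)$.
\end{remark}

\section{The Schwartz space for the Wallach representations}\label{sec:wallach}

\subsection{\texorpdfstring{$L^2$}{L2}-model for the Wallach representations}

We follow Faraut--Kor\'anyi~\cite{FK}. Let $V$ be a simple Euclidean Jordan algebra with unit $e$, rank $r$ and Peirce constant $\delta$, so that $\dim V=r+r(r-1)\delta/2$. Let $\cC$ be its open symmetric cone. We extend the inner product $(x|y)=\tr(xy)$ bilinearly to $V_\C$. Fix a nonzero point of the Wallach set,
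\[
 \nu\in\{\delta/2,\dots,(r-1)\delta/2\}\cup\bigl((r-1)\delta/2,\infty\bigr).
\]
The Riesz measure $\mu_\nu$ is the positive homogeneous measure on $\overline\cC$ defined by
\[
 \int e^{-(y|x)}\,d\mu_\nu(x)=\det(y)^{-\nu}\qquad(y\in\cC).
\]
Its support is $\overline\cC$ if $\nu>(r-1)\delta/2$. If $\nu=l\delta/2$ with $l<r$, its support consists of the elements of $\overline\cC$ of rank at most $l$.

Let $\cD\subset V_\C$ be the open unit ball of the spectral norm $\|\cdot\|$. Let $\Sigma$ be its Shilov boundary, with the invariant probability measure. The Cayley transform $c(w)=(e+w)(e-w)^{-1}$ maps $\cD$ onto $\cC+iV$. Put
\[
 \Psi_w(x)=2^{r\nu/2}\det(e-w)^{-\nu}e^{-(c(w)|x)}\qquad(w\in\cD).
\]
Under the isotropy group of $0\in\cD$, the polynomials on $V_\C$ decompose into inequivalent irreducible spaces $\cP_\bfm$, indexed by integers $m_1\ge\dots\ge m_r\ge0$. The space $\cP_\bfm$ is homogeneous of degree $|\bfm|=\sum_jm_j$. Set $(\nu)_\bfm=\prod_{j=1}^r(\nu-(j-1)\delta/2)^{\overline{m_j}}$.

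\begin{fact}[{\cite{RV}, \cite{FK90}, \cite[Chapters XI--XIII]{FK}}]\label{fact:fk}
The scalar holomorphic representation with parameter $\nu$ of the universal covering group of $\operatorname{Aut}(\cD)_0$ is an irreducible unitary representation on a Hilbert space $\cA_\nu$ of holomorphic functions on $\cD$, with the following properties.
\begin{enumerate}
\item[(1)] $\cA_\nu$ is the orthogonal sum of the spaces $\cP_\bfm$ with $(\nu)_\bfm\ne0$. On such a space,
\[
 \|P\|^2_{\cA_\nu}=\frac{(\dim V/r)_\bfm}{(\nu)_\bfm}\,\|P\|^2_{L^2(\Sigma)}.
\]
\item[(2)] The map $Uf(w)=\int\Psi_wf\,d\mu_\nu$ is unitary from $L^2(V,\mu_\nu)$ onto $\cA_\nu$.
\end{enumerate}
\end{fact}

The \emph{$L^2$-model} $\pi_\nu$ is obtained by transporting this representation by $U^{-1}$.

We need two standard consequences. First, the spaces $\cP_\bfm$ are mutually orthogonal in $L^2(\Sigma)$, and the ratio in (1) grows at most polynomially in $|\bfm|$ by Stirling's formula. Hence there are $C$ and $M$ such that every homogeneous $P\in\cA_\nu$ of degree $j$ satisfies
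\begin{equation}\label{eq:norm-comparison}
 \|P\|_{\cA_\nu}\le C(1+j)^M\sup_\cD|P|.
\end{equation}

Second, let $\Lambda$ be the self-adjoint operator on $\cA_\nu$ equal to $|\bfm|$ on $\cP_\bfm$. The smooth vectors for $\pi_\nu$, with their topology, are given by the norms
\begin{equation}\label{eq:wallach-norms}
 \|(1+\Lambda)^sUf\|_{\cA_\nu}\qquad(s\in\N).
\end{equation}
Indeed, by Nelson's theorem~\cite{Nel}, they are given by the powers of the Laplacian of the Lie algebra. By irreducibility, this Laplacian differs by a constant from twice the Casimir operator of the isotropy algebra. The eigenvalue of the latter on $\cP_\bfm$ is a quadratic polynomial in $\bfm$ with positive definite leading part.

\subsection{Determination of the space of smooth vectors}

Let $\sS(\overline\cC)$ be the quotient of $\sS(V)$ by the closed subspace of functions vanishing on $\cC$.

\begin{lemma}\label{lem:generating}
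The map $w\mapsto\Psi_w$ is holomorphic from $\cD$ to $\sS(\overline\cC)$ and has the following properties.
\begin{enumerate}
\item[(1)] Each continuous seminorm of $\Psi_w$ is $O((1-\|w\|)^{-M})$ for some $M$.
\item[(2)] The functions $\Psi_w$ span a dense subspace.
\item[(3)] There is a differential operator $Q$ on $V$ with polynomial coefficients such that $Q\Psi_w=\frac{d}{ds}\Psi_{sw}|_{s=1}$ for all $w\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi\in C^\infty(V)$, bounded with all its derivatives, which is $1$ on $\overline\cC$ and vanishes at distance at least $1$ from $\overline\cC$. Since $\operatorname{Re}c(w)\in\cC$, the map $w\mapsto\chi\Psi_w\in\sS(V)$ is holomorphic.

(1) Let $w\ne0$, and put $\epsilon=1-\|w\|$ and $w'=w/\|w\|$. For $x\in\overline\cC\setminus\{0\}$, the function $\zeta\mapsto(c(\zeta w')|x)$ has positive real part on the unit disc and equals $\tr x$ at $0$. The Herglotz representation gives
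\[
 \operatorname{Re}(c(w)|x)\ge\frac\epsilon2\tr x\ge\frac\epsilon2|x|,\qquad|(c(w)|x)|\le\frac2\epsilon\tr x.
\]
In particular, $c(w)=O(1/\epsilon)$. The polynomial $\zeta\mapsto\det(e-\zeta w')$ has degree at most $r$, equals $1$ at $0$, and has no zeros in the unit disc. Hence $|\det(e-w)|\ge\epsilon^r$.

The function $\chi(x/\epsilon)\Psi_w(x)$ also represents $\Psi_w$. On its support, the bounds above give $\operatorname{Re}(c(w)|x)\ge\epsilon|x|/2-C$. So each of its Schwartz seminorms is bounded by a constant times a power of $1/\epsilon$.

(2) A continuous functional on $\sS(\overline\cC)$ is a tempered distribution supported in $\overline\cC$. If it annihilates all $\Psi_w$, its Laplace transform vanishes on $\cC+iV$, so it is zero.

(3) Write $c=c(w)$. At $s=1$, we have $\frac d{ds}c(sw)=\frac12(c^2-e)$ and $\frac d{ds}\log\det(e-sw)=-\frac12\tr(c-e)$. Therefore
\[
 \frac d{ds}\Psi_{sw}(x)\Big|_{s=1}=\frac12\bigl(\nu\tr(c-e)-(x\,|\,c^2-e)\bigr)\Psi_w(x).
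\]
Replacing $c$ by $-\nabla_x$, with the derivatives acting first, defines $Q$.
\end{proof}

\begin{theorem}\label{thm:wallach}
Restriction to the support of $\mu_\nu$ is a continuous surjection from $\sS(V)$ onto the Fr\'echet space $L^2(V,\mu_\nu)^\infty$ of smooth vectors for $\pi_\nu$.
\end{theorem}

\begin{proof}
Since $\mu_\nu$ is tempered, restriction defines a continuous map $R\colon\sS(\overline\cC)\to L^2(V,\mu_\nu)$.

\textbf{Step 1: a family of eigenfunctions.}
The spaces $\cP_\bfm$ and their norms are invariant under $P(w)\mapsto\overline{P(\overline w)}$. We can therefore choose a basis $(\psi_\iota)_{\iota\in J}$ of the polynomials such that each $\psi_\iota$ lies in some $\cP_\bfm$ and is real on $V$, and such that a subfamily $(\psi_\iota)_{\iota\in I}$ is an orthonormal basis of $\cA_\nu$. Since $\cD$ is balanced, we have a Taylor expansion
\[
 \Psi_w=\sum_{\iota\in J}\psi_\iota(w)\,\ell_\iota,\qquad\ell_\iota\in\sS(\overline\cC),
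\]
which converges on $\cD$ when the terms are grouped by degree.

The functions $\ell_\iota$ are real on $\overline\cC$, since $\Psi_w$ is real for $w\in V\cap\cD$. By Lemma~\ref{lem:generating}, they span a dense subspace and satisfy $Q\ell_\iota=(\deg\psi_\iota)\ell_\iota$. Moreover, $Uf=\sum_\iota\psi_\iota\int f\ell_\iota\,d\mu_\nu$ for $f\in L^2(V,\mu_\nu)$. Fact~\ref{fact:fk}~(2) now gives
\begin{equation}\label{eq:laguerre}
 R\ell_\iota=U^{-1}\psi_\iota\quad(\iota\in I),\qquad R\ell_\iota=0\quad(\iota\notin I).
\end{equation}

\textbf{Step 2: continuity and density.}
For $f$ in the span of the $\ell_\iota$, \eqref{eq:laguerre} gives
\[
 \|(1+\Lambda)^sURf\|_{\cA_\nu}=\|R(1+Q)^sf\|_{L^2(\mu_\nu)}.
\]
The right-hand side is a continuous seminorm on $\sS(\overline\cC)$. By \eqref{eq:wallach-norms}, $R$ maps $\sS(\overline\cC)$ continuously into $L^2(V,\mu_\nu)^\infty$. Its image is dense there by \eqref{eq:laguerre}.

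\textbf{Step 3: surjectivity.}
A continuous linear map between Fr\'echet spaces is surjective if its transpose is injective and has weak-$*$ closed image \cite[Theorem~37.2]{Tre}. The transpose of $R$ is injective by Step~2. It thus suffices to show that every continuous functional $T$ on $\sS(\overline\cC)$ which vanishes on $\ker R$ has the form $\widetilde T\circ R$, with $\widetilde T$ continuous on $L^2(V,\mu_\nu)^\infty$.

Put $g(w)=T(\Psi_w)$. By \eqref{eq:laguerre}, its homogeneous part of degree $j$ is
\[
 g_j=\sum_{\iota\in I,\ \deg\psi_\iota=j}T(\ell_\iota)\psi_\iota\in\cA_\nu.
\]
By Lemma~\ref{lem:generating}~(1), $|g(w)|\le C(1-\|w\|)^{-M}$. Cauchy's estimate at radius $1-1/(j+2)$ gives $\sup_\cD|g_j|\le C'(1+j)^M$. By \eqref{eq:norm-comparison}, the numbers
\[
 \sum_{\iota\in I,\ \deg\psi_\iota=j}|T(\ell_\iota)|^2=\|g_j\|_{\cA_\nu}^2
\]
grow at most polynomially in $j$. Hence $\widetilde T(f)=\sum_{\iota\in I}\ip{Uf}{\psi_\iota}T(\ell_\iota)$ is continuous for one of the norms \eqref{eq:wallach-norms}. The functionals $\widetilde T\circ R$ and $T$ agree on all $\ell_\iota$, so they are equal.
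\end{proof}

\begin{example}
Let $V=\R^N\times\R$ be the spin factor with $N\ge2$, and let $\nu=(N-1)/2$. Then $\mu_\nu$ is a multiple of $|x|^{-1}dx$ on the light cone $t=|x|$. The smooth vectors are the functions $G(x,|x|)$ with $G\in\sS(\R^{N+1})$. By Theorem~\ref{thm:expansion} and Corollary~\ref{cor:rational}, they form the space $\sS(\R^N)+|x|\sS(\R^N)$, as in \cite[Theorem~C]{Hik}.

More generally, for $r\ge2$, the point $\nu=\delta/2$ gives the $L^2$-models studied in~\cite{HKM} for Euclidean Jordan algebras. These include the minimal representation of $E_{7(-25)}$.
\end{example}

\begin{remark}\label{rem:wallach}
The relation between distribution vectors and holomorphic functions of moderate growth, which underlies Step~3, is due to Ch\'ebli--Faraut~\cite{CF}. The $\ell_\iota$ are generalized Laguerre functions, and $Q$ is the corresponding Laguerre operator; see \cite[Chapter~XV]{FK} and~\cite{ADO}. For the holomorphic discrete series, Frahm--\'Olafsson--{\O}rsted \cite[Section~2]{FOO} give a lower and an upper bound for the space of smooth vectors in the $L^2$-model.
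\end{remark}

\appendix

\section{Estimates for radial components}\label{app:radial}

The point of the following lemma is that its constants do not depend on $m$.

\begin{lemma}\label{lem:radial}
For $n\in\N$ and $b>0$, there exist $C$ and $s$ with the following property. Let $F\in W$ have radial components $u_m$. If $m\in\N$ and $\sigma\ge0$ satisfy $|2\sigma-\lambda_m|\le b$, then
\[
 \sup_{t>0}\,t^\sigma\|u_m^{(n)}(t)\|_S\le C\|F_m\|_{(s)}.
\]
\end{lemma}

\begin{proof}
Write $u=u_m$ and $\lambda=\lambda_m$.

\textbf{Step 1: weighted $L^2$-estimates.}
We claim that, for $j,l\in\N$, there are $C$ and $s$, independent of $m$ and $F$, such that
\begin{equation}\label{eq:weighted}
 \|u^{(j)}\|_{\lambda+j+l}\le C\|F_m\|_{(s)}.
\end{equation}
We use induction on $j$, for all $l$ at once. Since $t^{2h+1}\le t^{2h}+t^{2h+2}$, we may assume $l=2h$. Theorem~\ref{thm:finite}, applied to $X^hF_m$, gives
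\[
 \|(t^hu)^{(j)}\|_{\lambda+j}\le C\|F_m\|_{(h+j/2)}.
\]
The difference $(t^hu)^{(j)}-t^hu^{(j)}$ is a fixed linear combination of the functions $t^{h-\kappa}u^{(j-\kappa)}$ with $1\le\kappa\le\min\{h,j\}$. For $j=0$, there are no such terms. For $j\ge1$, the induction hypothesis bounds their norms
\[
 \|t^{h-\kappa}u^{(j-\kappa)}\|_{\lambda+j}=\|u^{(j-\kappa)}\|_{\lambda+(j-\kappa)+(2h-\kappa)}.
\]
This proves \eqref{eq:weighted}.

\textbf{Step 2: pointwise estimates.}
Fix an integer $h\ge b+n+2$. Integrating $h$ times from infinity, we have
\[
 u^{(n)}(t)=\frac{(-1)^h}{(h-1)!}\int_t^\infty(y-t)^{h-1}u^{(n+h)}(y)\,dy.
\]
Put $\theta=2\sigma-\lambda+h-n-2$, so that $0\le\theta\le2h$. Since $\sigma\ge0$, the Cauchy--Schwarz inequality gives
\begin{align*}
 t^\sigma\|u^{(n)}(t)\|_S
 &\le\int_0^\infty y^{\sigma+h-1}\|u^{(n+h)}(y)\|_S\,dy\\
 &\le\bigl\|(1+y)^{h+1}u^{(n+h)}\bigr\|_{\lambda+n+h}\left(\int_0^\infty\frac{y^\theta\,dy}{(1+y)^{2h+2}}\right)^{1/2}.
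\end{align*}
The last integral is at most $1$, and \eqref{eq:weighted} bounds the other factor.
\end{proof}

\section{Inequalities for homogeneous polynomials}\label{app:poly}

The following inequality of Bernstein--Nikolskii type is standard for doubling weights; see \cite[Chapter~5]{DaiXu}. We include a proof for $w_k$.

\begin{lemma}\label{lem:poly}
For $\beta\in\N^N$, there is $C$ such that, for all $m\ge|\beta|$ and $P\in\cP^m$,
\[
 |\partial^\beta P(x)|\le C(1+m)^{|\beta|+d/2}\,\|P\|_S\,|x|^{m-|\beta|}.
\]
\end{lemma}

\begin{proof}
The cases $N=1$ and $m=0$ are immediate, so let $N\ge2$ and $m\ge1$. Put $M=\max_S|P|$. On each great circle, $P$ is a trigonometric polynomial of degree at most $m$. By Bernstein's inequality, its derivative in any unit direction tangent to $S$ is at most $mM$ in modulus. The same bound holds for the radial derivative, by homogeneity. Hence $\max_S|\partial_jP|\le2mM$, and iteration gives
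\[
 |\partial^\beta P(x)|\le(2m)^{|\beta|}M\,|x|^{m-|\beta|}.
\]

The tangential bound also gives $|P|\ge M/2$ on a cap of geodesic radius $1/(2m)$. This cap has area at least $c\,m^{1-N}$. For a root $\alpha$ and small $\eta>0$, the part of the cap where $|\ip\alpha\omega|<\eta/m$ has area at most $C\eta\,m^{1-N}$. So for a sufficiently small $\eta$, independent of $m$ and $P$, we have $w_k\ge(\eta/m)^{2\langle k\rangle}$ on at least half of the cap. It follows that $\|P\|_S^2\ge c'M^2m^{1-d}$, which proves the lemma.
\end{proof}

\end{document}
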